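\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A splitting formula for elliptic curves in toric varieties}
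\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the number of elliptic curves with fixed $j$-invariant in a toric variety of any dimension in terms of numbers of rational curves with two additional tangency conditions. The contact orders and incidence conditions are arbitrary, and any number of marked points may be fixed on the source. This extends the formula of Len and Ranganathan for Hirzebruch surfaces, and gives a reduction to genus zero of the kind asked for by Cela, Dawson and Markwig. We also find a closed formula for the difference between the enumerative and virtual classes in genus one. On toric surfaces, the count is a second derivative of the Block--G\"ottsche polynomial. In every genus at least three, we show that the analogous count is not piecewise polynomial in the lattice data.
\end{abstract}

\maketitle

\section{Introduction}

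Let $X$ be a complex toric variety of dimension $r\geq1$, with cocharacter lattice $\Lambda$ and dense torus $T$. Fix vectors $v=(v_1,\dots,v_n)$ in $\Lambda$ that sum to zero and span $\Lambda_\QQ$. Some of them may vanish. A \emph{map of degree $v$} from a smooth pointed curve $(C,x_1,\dots,x_n)$ is a rational map $f:C\dashrightarrow T$ with divisor $\sum v_ix_i$. Thus $v_i$ is the contact order with the boundary of $X$ at $x_i$. The map has a value at $x_i$ in the quotient $T_i$ of $T$ by the subgroup $\{t^{v_i}\}$. An \emph{incidence condition} is a subvariety $Y$ of $\mathbb T=\prod T_i$. A map satisfies it if its values lie on a fixed general translate of $Y$.

Fix an elliptic curve $E$, an integer $1\leq k\leq n$, general points $x_1,\dots,x_k\in E$, and a condition $Y$ of codimension $n-k$. Let $N_k(v,Y)$ be the number of maps of degree $v$ from $E$ that satisfy $Y$, the remaining marked points being free. For $k=1$, dividing by $|\Aut(E,x_1)|$ and by relabelings gives the number of elliptic curves with fixed $j$-invariant.

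We compare this with counts in genus zero. For $u\in\Lambda$, consider pairs $(f,q)$, where $f$ is a map of degree $(v,u,-u)$ from $(\PP^1,x_1,\dots,x_n,0,\infty)$ and $q\in\CC^*$, such that for some $c\in T$
\[
f(z)\sim c\,z^u\quad(z\to0),\qquad f(z)\sim c\,(qz)^u\quad(z\to\infty).
\]
Impose $Y$, and fix general cross-ratios for $(x_1,\dots,x_k,0,\infty)$. This leaves a one-parameter family $C_u$. Let $\sigma$ be a general linear combination of the functions $x_i/x_j$. Let $a_u$ and $b_u$ be the numbers of members of $C_u$ with $q\sigma=1$ and with $\sigma=0$ respectively. Both count irreducible rational curves. The condition $\sigma=0$ represents the descendant class $\psi_0+\psi_\infty$.

\begin{mainthm}\label{A}
For every toric variety, every elliptic curve $E$, and every $k\geq1$,
\[
N_k(v,Y)=\sum_u(a_u-b_u),
\]
where $u$ runs over the lattice points of the zonotope $\sum_i[0,1]\,v_i$. Every term is nonnegative. The term $u=0$ is the number of maps of degree $v$ from $\PP^1$ that satisfy the conditions and have $f(0)=f(\infty)$.
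\end{mainthm}

Our second result evaluates these terms, and also applies when $j$ is not fixed. Let $Z\subset\mathcal M_{1,n}$ be the locus of curves admitting a map of degree $v$. Its closure $\overline Z$ in a fine toroidal blowup $S$ of $\Mbar_{1,n}$ governs the enumerative counts. The virtual counts are governed by a product $\DR_\Lambda$ of $r$ double ramification divisors. In Section~\ref{sec:moduli} we attach to each saturated sublattice $F\subsetneq\Lambda$ a similar product $\DR_F$ and an explicit piecewise linear function $\epsilon_F$, viewed as a boundary divisor. Let $\lambda$ be the Hodge class, and put
\[
\epsilon_a=\sum_{\rk F=a}\epsilon_F,\qquad
P_a(y)=\prod_{l=a+1}^{r}\bigl(-\lambda-y-\epsilon_{a+1}-\dots-\epsilon_{l-1}\bigr).
\]

\begin{mainthm}\label{B}
The closure $\overline Z$ is smooth and transverse to the boundary of $S$, and in $H^*(S,\QQ)$
\[
[\overline Z]=\DR_\Lambda+\sum_{F\subsetneq\Lambda}\DR_F\cdot\bigl(P_{\rk F}(\epsilon_F)-P_{\rk F}(0)\bigr).
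\]
The same statements hold, with $\lambda=0$, for the genus zero loci $R_u$ of Section~\ref{sec:moduli} that underlie Theorem~\ref{A}.
\end{mainthm}

Together, the two theorems write $N_k(v,Y)$ as a sum of explicit intersection numbers on spaces of rational tropical curves (Corollary~\ref{explicit}). For surfaces there is a shorter answer. The number of elliptic curves with Newton polygon $\Delta$ and fixed $j\neq0,1728$ through general points is $6G_\Delta''(1)$, where $G_\Delta$ is the genus zero Block--G\"ottsche polynomial. See Theorem~\ref{surfaces} for arbitrary tangencies and all $j$.

These formulas involve only linear algebra over $\ZZ$, and one would like to have such formulas in all genera. Write $v_I=\sum_{i\in I}v_i$. Call a function of tuples $v$ in $\ZZ^2$ \emph{elementary} if, for some modulus $M$, it is polynomial on each class of tuples that share the following data: their residues modulo $M$, the divisibilities of all $v_I$, and the signs of the determinants $v_I\wedge v_J$ for disjoint $I,J$. The genus one count for triangles is elementary by Theorem~\ref{surfaces}. The corresponding statement in genus at least three is false.

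\begin{mainthm}\label{C}
Let $C$ be a very general curve of genus $g\geq3$. For a lattice polygon $\Delta$ with $2g$ edges, all of lattice length one, let $N^C(\Delta)$ be the number of curves with Newton polygon $\Delta$ and normalization $C$ through two general points. Then $N^C$ is not an elementary function of the primitive normal vectors of $\Delta$.
\end{mainthm}

\subsection{Further discussion}
Pandharipande~\cite{Pan} showed that plane elliptic curves with fixed $j$-invariant are as numerous as rational curves with a chosen node. This is the term $u=0$ of Theorem~\ref{A}. Ionel~\cite{Ion} treated projective spaces, and Biswas, Mukherjee and Thakre~\cite{BMT} treated del Pezzo surfaces. On Hirzebruch surfaces, Len and Ranganathan~\cite{LR} found further terms involving tangencies. Our terms $u\neq0$ play their role.

Building on~\cite{RSW}, Cela and Koyama~\cite{CK1} proved a correspondence theorem with well-spaced tropical curves of genus one in all dimensions. They note in~\cite{CK2} that their cones differ from those of~\cite{LR}. We use neither set of weights. Cela, Dawson and Markwig~\cite{CDM} extended the correspondence to $k$ fixed markings, and reduced the case of $\PP^2$ with $k=2$ to genus zero. They ask about all $k$, and whether enumerative counts admit an analogue of the splitting axiom~\cite[Section 1.6]{CDM}. Theorem~\ref{A} supplies this analogue, which holds at the level of cycles (Proposition~\ref{split}). Its inputs are genus zero counts with tangencies, rather than Kontsevich numbers alone. For splitting formulas on the virtual side, see~\cite{Spl}.

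Theorem~\ref{B} is a logarithmic counterpart of Zinger's comparison of standard and reduced invariants~\cite{Z1}. Koyama~\cite{Koy} compares the virtual and enumerative theories of toric threefolds. For $\PP^2$, the formula of Theorem~\ref{surfaces} is due to Kerber and Markwig~\cite{KM}, and was derived from algebraic multiplicities in~\cite{CK2}. Its virtual analogue is part of Bousseau's theorem~\cite{Bou}.

Several of our tools are borrowed. The use of the Tate curve follows Speyer~\cite{Spe}. The functions $\epsilon_F$ are differences of the contraction radii of~\cite{RSW}. The bundle used for Theorem~\ref{B} is modeled on the tautological quotient bundle of a matroid~\cite{BEST}. The role of Weierstrass points in Theorem~\ref{C} is suggested by Zinger's count in genus three~\cite{Z2}.

We do not reduce counts with unfixed $j$ to genus zero, and we make no claim about genus two. Theorem~\ref{C} does not exclude higher genus formulas for particular surfaces or degrees.

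\section{The moduli spaces of maps}\label{sec:moduli}

\subsection{Tate coordinates}
By Abel's theorem, $Z$ is defined by $\sum v_i\otimes x_i=0$ in $\Lambda\otimes E$. A map of degree $(v,u,-u)$ from $\PP^1$ has the form
\begin{equation}\label{flat}
f^\flat(z)=c\,z^u\prod_i(1-z/x_i)^{v_i}.
\end{equation}
The asymptotic condition of the introduction therefore defines the locus
\[
R_u=\Bigl\{q^u\prod_ix_i^{v_i}=1\Bigr\}\subset\mathcal M_{0,n+2}\times\CC^*.
\]
Since the $v_i$ span, $Z$ and $R_u$ are smooth of codimension $r$. The corresponding spaces of maps, $\mathcal Z$ and $\mathcal R_u$, are $T$-torsors over them and have dimension $n$.

Let $\mathcal N\to\Mbar_{0,n+2}$ be the tensor product of the tangent lines at $0$ and $\infty$. Over the interior it is trivialized by $\partial_z\otimes\partial_{1/z}$, and we take $q$ as the fiber coordinate. The forms $dz/x_j$ extend to sections generating the cotangent line at $0$, and the forms $x_i\,d(1/z)$ do the same at $\infty$~\cite{Kap}. Hence the functions $qx_i/x_j$ are regular on $\mathcal N$ and generate the ideal of the zero section.

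Let $\Omega\subset\mathcal N$ be a small neighborhood of the zero section on which all $|qx_i/x_j|<1$. Plumbing $0$ to $\infty$ in the coordinates $z/x_j$ and $x_i/z$ identifies $z$ with $qz$. Therefore
\[
(x,q)\longmapsto(\CC^*/q^\ZZ,x_1,\dots,x_n)
\]
extends to a holomorphic map $\pi:\Omega\to\Mbar_{1,n}$. On the zero section it is the gluing map $\gl$. Plumbing gives versal deformations, so $\pi$ is \'etale once $\Omega$ is small enough. We may thus use the functions $q$ and $x_i/x_j$ near every point of $\Mbar_{1,n}$. Each is a boundary monomial times a unit.

\subsection{Tropical curves and sublattices}
We treat two cases together. In the \emph{elliptic case}, $S_0=\Mbar_{1,n}$ and $W=Z$. In the \emph{rational case}, $S_0=\Mbar_{0,n+2}\times\PP^1$, the boundary includes $q=0,\infty$, and $W=R_u$.

The \emph{core} of a tropical curve is its cycle or genus one vertex in the first case, and the path from $0$ to $\infty$ in the second. A \emph{branch} is an edge or leg $e$ outside the core. Its vector $v_e$ is the sum of the $v_i$ over the legs that it separates from the core. Its \emph{depth} $d(e)$ is the distance from the core to its nearer endpoint. In the rational case we add one formal branch, of depth zero and with vector $u$.

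\begin{definition}
Let $\Lambda_t$ be the saturation of the span of the $v_e$ with $d(e)\leq t$. For a saturated sublattice $F\subsetneq\Lambda$, let $\epsilon_F$ be the length of the interval $\{t\geq0:\Lambda_t=F\}$.
\end{definition}

Contracting an edge of length zero does not change $\Lambda_t$, so $\epsilon_F$ is continuous and piecewise linear. Only finitely many $\epsilon_F$ are nonzero. For each relevant $F$, and for $F=\Lambda$, choose characters of $T$ that restrict to a basis of $F^\vee$.

Let $S\to S_0$ be a smooth toroidal blowup that is fine enough in two respects. First, the order of the depths is constant on each cone. Then $\epsilon_F$ is an effective Cartier divisor, and the sublattices $F$ whose divisors pass through a given point form a chain. Second, for each chosen character $\chi$, the functions $q^c\prod x_i^{\chi(v_i)}$ define local morphisms to $\PP^1$. Here $c=\chi(u)$ in the rational case. In the elliptic case, $c$ runs over the locally finitely many integers for which this function takes the value $1$.

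\begin{definition}
Let $\mathcal D_\chi\subset S$ be the divisor given locally by the equations $q^c\prod x_i^{\chi(v_i)}=1$. Let $\DR_F$ be the product of the classes $[\mathcal D_\chi]$ over the characters chosen for $F$, with $\DR_0=1$.
\end{definition}

In the elliptic case, $\mathcal D_\chi$ is the zero locus of the resolved Abel--Jacobi map~\cite{Hol}, and $\DR_\Lambda$ is the class that computes virtual invariants~\cite{RUK}.

\subsection{Local equations}
Let $V\subset S$ be the intersection of the divisors defining $\DR_\Lambda$. Let $\mathfrak j$ be the dual Hodge bundle in the elliptic case, and the trivial line bundle in the rational case. Near a point of $V$ put
\[
\alpha=\log\Bigl(q^u\prod x_i^{v_i}\Bigr).
\]
The branch of the logarithm, and in the elliptic case the vector $u$, are chosen so that $\alpha$ vanishes at that point. In the elliptic case this is the logarithm of the Abel--Jacobi point. In both cases we obtain a holomorphic section of $\Lambda\otimes\mathfrak j$ on a neighborhood of $V$.

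Write $s^d$ for a local equation of the divisor of a piecewise linear function $d$.

\begin{lemma}\label{local}
Let $w\in V$. Going through the branches at $w$ in order of depth, select $e_1,\dots,e_r$ greedily so that their vectors form a basis of $\Lambda_\QQ$. Then
\[
\alpha=\sum_{l=1}^r\beta_l\,s^{d(e_l)}\,v_{e_l}
\]
with $\beta_l$ holomorphic near $w$. The equations $\beta_1=\dots=\beta_r=0$ are transverse to every boundary stratum and cut out $\overline W$. In the elliptic case this remains true on the fiber over any smooth $E$.
\end{lemma}

\begin{proof}
Put $\zeta_i=\log x_i$, with compatible branches for colliding points. For every vertex outside the core choose a leg beyond it. For a branch $e$, let $\eta_e$ be the difference of the $\zeta$'s chosen at its outer and inner ends. The outer end of the leg $i$ is assigned $\zeta_i$, and the core is assigned zero. Then
\begin{equation}\label{expand}
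\sum_iv_i\zeta_i=\sum_ev_e\eta_e .
\end{equation}
If $d(e)>0$, then $\eta_e=s^{d(e)}t_e$ with $t_e$ holomorphic. At $w$, the $t_e$ for the branches leaving one vertex are the positions of the corresponding special points, with the inner node at infinity. In particular they are distinct.

Let $\chi_1,\dots,\chi_r$ be the basis dual to the $v_{e_l}$. By the greedy choice, $\chi_l(v_e)=0$ whenever $d(e)<d(e_l)$. Suppose that $d(e_l)>0$. Then $\chi_l$ applied to \eqref{expand} is divisible by $s^{d(e_l)}$. We also have $\chi_l(u)=0$. In the rational case this is because $u$ has depth zero. In the elliptic case it is because $|q(w)|<1$ and $\alpha(w)=0$. So $\chi_l(\alpha)$ is divisible by $s^{d(e_l)}$, and $\beta_l$ is holomorphic.

Let $\xi_e=s^{d(e)}\sum\partial/\partial\zeta_i$, the sum running over the legs beyond $e$. For the formal branch take $\xi_e=q\,\partial/\partial q$. If $e$ separates two colliding points $x_i,x_j$, then $\zeta_i-\zeta_j$ divides $s^{d(e)}$. Hence $\xi_e$ is a logarithmic vector field on $S_0$, and so on $S$. We have $\xi_e\alpha=s^{d(e)}v_e$, and therefore
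\[
\xi_{e_m}\beta_l=\delta_{lm}\qquad\text{on }\{\beta=0\}.
\]
Logarithmic vector fields are tangent to all strata, which gives transversality. In particular the interior is dense in $\{\beta=0\}$, and there this locus equals $W$. In the elliptic case the $\xi_e$ preserve $E$, which gives the last assertion.
\end{proof}

Choose a smooth projective toric compactification $\mathbb X$ of $\mathbb T$ in which $\overline Y$ meets every orbit properly~\cite{Tev}. Apply Kleiman's theorem on each orbit. The preimage of a general translate of $\overline Y$, under a given morphism from a variety to $\mathbb X$, then has the expected dimension and is generically reduced over $\mathbb T$. Let $[\overline{\mathcal Z}]$ be the closure of the pushforward of $[\mathcal Z]$ to $\Mbar_{1,n}\times\mathbb X$. We write $\ft$ for any map forgetting $x_{k+1},\dots,x_n$.

\begin{corollary}\label{number}
For every $E$ we have $N_k(v,Y)=\int[\overline{\mathcal Z}]\cdot[\overline Y]\cdot\ft^*[\pt]$, where $[\pt]$ is a zero-cycle of degree one on $\Mbar_{1,k}$.
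\end{corollary}

\begin{proof}
Compactify $\mathcal Z$ by a toric bundle over $\overline Z$. The coordinates of the evaluation map are locally boundary monomials times units, so a toroidal blowup resolves it. By Lemma~\ref{local}, the fiber of the resulting space over $E$ is reduced and has dense interior. For dimension reasons, general points $x_1,\dots,x_k$ and a general translate of $\overline Y$ give no solution on its boundary. The interior solutions are reduced by generic smoothness.
\end{proof}

\section{Cutting a node}

\subsection{Overview}
We move the point in Corollary~\ref{number} to a nodal curve. Not every map from a nodal curve is a limit of maps from smooth ones, but we will not need to decide which are. In Tate coordinates the equations of $Z$ are exactly those of the loci $R_u$, so the same limits occur on both sides. Only the evaluation maps differ.

Let $[\overline{\mathcal R}_u]$ be the closure of the pushforward of $[\mathcal R_u]$ to $\mathcal N\times\mathbb X$, and let $o$ be the zero section of $\mathcal N$.

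\begin{proposition}\label{split}
As cycles on $\Mbar_{0,n+2}\times\mathbb X$,
\[
\gl^![\overline{\mathcal Z}]=\sum_uo^![\overline{\mathcal R}_u].
\]
Only the lattice points $u$ of $\sum_i[0,1]\,v_i$ contribute.
\end{proposition}

\begin{proof}
The function $\theta(z)=(1-z)\prod_{m\geq1}(1-q^mz)(1-q^m/z)$ satisfies $\theta(qz)=-z^{-1}\theta(z)$. Let $(x,q)$ be an interior point of $\Omega$. The curve $\pi(x,q)$ lies in $Z$ if and only if $q^u\prod x_i^{v_i}=1$ for some $u\in\Lambda$, and this $u$ is unique. The maps of degree $v$ from the curve are then
\[
f(z)=c\,z^u\prod_i\theta(z/x_i)^{v_i},\qquad c\in T .
\]
Sending $f$ to the map $f^\flat$ of \eqref{flat} is compatible with rescaling $z$. It identifies $\pi^{-1}\mathcal Z$ with the disjoint union of the $\mathcal R_u|_\Omega$.

Rescale so that $\min|x_i|=1$. Then $u=\sum p_iv_i$ with $p_i=-\log|x_i|/\log|q|\in[0,1)$. So $u$ lies in the zonotope, and the union is finite.

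The values of $f$ and $f^\flat$ at $x_j$ differ by the factor
\[
G_j=\prod_i\prod_{m\geq1}\bigl[(1-q^mx_j/x_i)(1-q^mx_i/x_j)\bigr]^{v_i}.
\]
This is a convergent series in the functions $qx_i/x_j$, one of which is $q$ itself. Hence $G_j$ is a holomorphic map from all of $\Omega$ to $T$, and it equals $1$ on the zero section. Translation by $(G_1,\dots,G_n)$ is therefore an automorphism of $\Omega\times\mathbb X$ that fixes the divisor $o\times\mathbb X$ pointwise. It carries $\sum_u[\overline{\mathcal R}_u]$ to $\pi^*[\overline{\mathcal Z}]$, because both cycles are closures of their interior parts.

Neither cycle has a component in $o\times\mathbb X$, and the multiplicities of their intersections with this divisor may be computed analytically. The two intersections are thus equal. Since $\pi$ is \'etale and $\pi\circ o=\gl$, this is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
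Take a general point of $\mathcal M_{0,k+2}$, and use its image under gluing as the zero-cycle in Corollary~\ref{number}. We have $\ft^*\gl_*=\gl_*\ft^*$, because the universal curve over $\Mbar_{0,m+2}$ is the normalization of the glued universal curve. Proposition~\ref{split} gives
\[
N_k(v,Y)=\sum_u\int o^![\overline{\mathcal R}_u]\cdot[\overline Y]\cdot\ft^*[\pt].
\]
The incidence and cross-ratio conditions have total codimension $n-1$. They are general, so they cut $\mathcal R_u$ in the generically reduced curve $C_u$, and they cut the boundary of a compactification of $\mathcal R_u$ in finitely many points. The term indexed by $u$ is therefore the degree of the zero section on the smooth completion of $C_u$. The ideal of the zero section is generated by the $qx_i/x_j$, so this degree is
\begin{equation}\label{punct}
\sum_{p}\max\Bigl(0,\ \min_{i,j}\ord_p(qx_i/x_j)\Bigr),
\end{equation}
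where $p$ runs over the punctures of $C_u$. In particular it is nonnegative.

Since $\sigma$ is general, $\ord_p(q\sigma)=\min_{i,j}\ord_p(qx_i/x_j)$ at each puncture, and $q\sigma$ does not take the value $1$ there. By Bertini's theorem, the solutions of $q\sigma=1$ and of $\sigma=0$ on $C_u$ are simple. Computing the degree of $q\sigma$ over $1$ and over $0$ shows that \eqref{punct} equals $a_u-b_u$.

If $u=0$, then $q$ is unconstrained. The curve $C_0$ consists of one copy of $\CC^*$ for each map with $f(0)=f(\infty)$ that satisfies the conditions. Each copy contributes $1$ to \eqref{punct}.\qed

\begin{example}
Let $r=1$, $v=(0,a,-a)$ and $k=2$, and let $Y$ fix $f(x_1)$. The difference $x_3-x_2$ must be a nonzero $a$-torsion point, so $N_2=a^2-1$. On the other side, $C_u=\{q^uy^a=1\}$ with $y=x_2/x_3$. The term $u=0$ is $a-1$. For $0<|u|\leq a$, formula \eqref{punct} gives $a-|u|$. The total is $a-1+a(a-1)=a^2-1$.
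\end{example}

\section{Enumerative and virtual classes}

For a section $\alpha$ of a vector bundle $\mathcal Q$, let $e(\mathcal Q,\alpha)$ be the localized Euler class, in the Borel--Moore homology of the zero locus. We use two standard facts~\cite[Section 14.1]{Ful}. First, these classes are multiplicative in exact sequences. Second, if a section $\bar\alpha$ of $\mathcal G$ vanishes on a Cartier divisor $D$, then
\begin{equation}\label{residual}
e(\mathcal G(-D),\bar\alpha)-e(\mathcal G,\bar\alpha)
=\frac{c_{\rm top}(\mathcal G(-D))-c_{\rm top}(\mathcal G)}{D}\cap[D],
\end{equation}
where the division is formal. By the splitting principle and multiplicativity, \eqref{residual} reduces to the evident case of a line bundle. It therefore holds for holomorphic sections as well.

\subsection{Proof of Theorem~\ref{B}}
Smoothness and transversality are contained in Lemma~\ref{local}. We start from $\Lambda\otimes\mathfrak j$, for which $e(\Lambda\otimes\mathfrak j,\alpha)$ pushes forward to $\DR_\Lambda$. We modify this bundle along the divisors $\epsilon_F$, one at a time, in order of decreasing rank of $F$.

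\smallskip\noindent{\sc The modifications.}
Let $\mathcal Q\subset\Lambda\otimes\mathfrak j$ be the current bundle, and let $F$ be the next sublattice. Put $\mathcal K=\mathcal Q\cap(F\otimes\mathfrak j)$ and $\mathcal G=\mathcal Q/\mathcal K$. The next bundle $\mathcal Q'$ is the preimage of $\mathcal G(-\epsilon_F)$.

To describe it near a point, choose a basis of $\Lambda_\QQ$ adapted both to $F$ and to the chain of sublattices at that point. Such a basis exists for any two filtrations. By induction, $\mathcal Q$ is generated by the basis vectors $b$, each multiplied by $\prod s^{\epsilon_{F'}}$, where $F'$ runs over the sublattices already treated with $b\notin F'_\QQ$. Thus $\mathcal K$ and $\mathcal G$ are vector bundles, and $\mathcal Q'$ has the same description.

In the notation of Lemma~\ref{local}, the last bundle has the basis $s^{d(e_l)}v_{e_l}$. Hence $\alpha$ is a section of every one of these bundles, and its Euler class in the last is $[\overline W]$.

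\smallskip\noindent{\sc Chern classes.}
Let $\mathcal Q_a$ be the bundle obtained after treating all ranks at least $a$, and let $\rk F=a$. Every sublattice treated before $F$ whose divisor meets $\epsilon_F$ contains $F$. So near $\epsilon_F$ we have $\mathcal K=F\otimes\mathfrak j$ and $[\mathcal G]=[\mathcal Q_{a+1}]-a[\mathfrak j]$. It follows that in $K$-theory
\[
[\mathcal Q_a]=a[\mathfrak j]+\bigl([\mathcal Q_{a+1}]-a[\mathfrak j]\bigr)\cdot[\mathcal O(-\epsilon_a)].
\]
Descending induction on $a$ gives
\[
[\mathcal Q_{a+1}]-a[\mathfrak j]=\sum_{l=a+1}^r[\mathfrak j(-\epsilon_{a+1}-\dots-\epsilon_{l-1})].
\]
On $\epsilon_F$ we therefore have $c_{\rm top}(\mathcal G)=P_a(0)$ and $c_{\rm top}(\mathcal G(-\epsilon_F))=P_a(\epsilon_F)$.

\smallskip\noindent{\sc The change in one step.}
Let $\bar\alpha$ be the image of $\alpha$ in $\mathcal G$. On its zero locus, $\alpha$ is a section of $\mathcal K$. Apply the Euler class of this section to \eqref{residual} with $D=\epsilon_F$. The left side becomes $e(\mathcal Q',\alpha)-e(\mathcal Q,\alpha)$.

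On $\epsilon_F$, all branches of depth zero have vectors in $F$. By \eqref{expand}, the equations of $V$ hold identically there modulo $F$. So $V\cap\epsilon_F$ is cut out on $\epsilon_F$ by the divisors that define $\DR_F$, and $e(\mathcal K,\alpha)\cap[\epsilon_F]$ pushes forward to $\DR_F\cdot\epsilon_F$. The right side thus pushes forward to $\DR_F\cdot(P_a(\epsilon_F)-P_a(0))$. Summing over $F$ proves the theorem.\qed

\subsection{A tropical form of Theorem~\ref{A}}
In the rational case, the cone complex of $S_0$ is $\mathcal M^{\rm trop}_{0,n+2}\times\mathbb R$. Let $L$ be the last coordinate, which is the order of $q$. Let $p_i$ be the position at which the leg $i$ branches off the core, which is the order of $x_i$. The divisor $\mathcal D_\chi$ is a fiber of a morphism to $\PP^1$, so it is equivalent to the divisor of the function
\[
\max\Bigl(0,\ \chi\bigl(Lu+\textstyle\sum p_iv_i\bigr)\Bigr).
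\]
Theorem~\ref{B} therefore gives $[\overline R_u]$ as an explicit piecewise polynomial.

Assume that $T\to\mathbb T$ has finite kernel, since otherwise all the counts vanish. Push $Y$ forward to $\mathbb T/T$ and multiply by the order of this kernel. Represent the class of the result, in a fine toric compactification, by a piecewise polynomial. Let $\gamma_u$ be its pullback under the tropical evaluation map for rational curves of degree $(v,u,-u)$.

\begin{corollary}\label{explicit}
For sufficiently fine blowups $S$ of $\Mbar_{0,n+2}\times\PP^1$,
\[
N_k(v,Y)=\sum_u\int_S[\overline R_u]\cdot\max\bigl(0,\ L-\max_ip_i+\min_ip_i\bigr)\cdot\gamma_u\cdot\ft^*[\pt].
\]
\end{corollary}

\begin{proof}
The class $[\overline R_u]\cdot\gamma_u\cdot\ft^*[\pt]$ is the pushforward of the completed curve $C_u$. The degree of the remaining factor on this curve is \eqref{punct}.
\end{proof}

\section{Curves on toric surfaces}

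Let $r=2$. Suppose that $v$ consists of $m+1$ nonzero vectors, with divisibilities $w_1,\dots,w_{m+1}$, and $m$ zero vectors. Let $Y$ impose a point condition at each of the latter. For a trivalent vertex $\nu$ of a plane tropical curve, let $\mu_\nu$ be the absolute determinant of two of its edge vectors.

\begin{theorem}\label{surfaces}
For every elliptic curve $E$,
\[
N_1(v,Y)=\sum_\Gamma\prod_\nu\mu_\nu\cdot\Bigl(\sum_\nu(\mu_\nu^2-1)-\sum_i(w_i^2-1)\Bigr),
\]
where $\Gamma$ runs over the rational tropical curves with the given labeled ends through $m$ general points.
\end{theorem}

\begin{proof}
We compute the degree of the evaluation map $Z_E\to T^m/T$, where $Z_E$ is the fiber of $Z$ over $E$. By Lemma~\ref{local}, $\overline Z_E$ is a normal crossings compactification. The degree is therefore a sum of lattice indices of the tropical evaluation map. The sum runs over the zero-dimensional strata whose cones contain a preimage of a fixed general vector; see~\cite{Gro}.

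Such a preimage is a tree with a vertex of genus one. Forgetting that vertex leaves a rational tropical curve $\Gamma$ through $m$ general points. This curve is trivalent, its markings lie inside edges, and its evaluation determinant is $\prod\mu_\nu\neq0$~\cite{GM}. We distinguish three positions of the core.

\smallskip\noindent{\sc The core lies off $\Gamma$.}
The first vertex with a branch of nonzero vector has two or three such branches. The only relation among their vectors is that they sum to zero. The leading coefficient $\sum v_et_e$ in \eqref{expand} is then nonzero, since the $t_e$ are distinct. There is no contribution.

\smallskip\noindent{\sc The core is a vertex $\nu$.}
The equation $\sum_{j=1}^3u_j\otimes z_j=0$ given by its edge vectors has $\mu_\nu^2$ solutions in $E^3/E$. Two of the points coincide in $w_e^2$ of them, where $w_e$ is the divisibility of the third edge. Hence there are $\mu_\nu^2-1-\sum_{e\ni\nu}(w_e^2-1)$ solutions with distinct points. Each has index $\prod\mu_\nu$.

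\smallskip\noindent{\sc The core lies inside an edge $e$.}
The equation along $e$ is $w_e(z_1-z_2)=0$, which has $w_e^2-1$ solutions with $z_1\neq z_2$. The transverse equation begins with $cs^d+c's^{d'}$, where $c,c'\neq0$ and $d,d'$ are the distances to the two vertices of $e$. On an end there is only one such term. So $e$ is bounded and $d=d'$. By generality, the midpoint is not a marking. The transverse equation then has one solution for $s^{d-d'}$. Forgetting the midpoint has lattice index $2$, so each solution has index $2\prod\mu_\nu$.

\smallskip
In the sum of these contributions, the terms of the bounded edges cancel.
\end{proof}

For a lattice polygon $\Delta$, the Block--G\"ottsche polynomial $G_\Delta(y)$ counts the same tropical curves, with primitive unlabeled ends, with weight $\prod_\nu[\mu_\nu]_y$~\cite{BG}. Here $[\mu]_y=(y^{\mu/2}-y^{-\mu/2})/(y^{1/2}-y^{-1/2})$.

\begin{corollary}
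The number of curves with Newton polygon $\Delta$ and normalization $E$ through $|\partial\Delta\cap\ZZ^2|-1$ general points is $12\,G_\Delta''(1)/|\Aut(E,0)|$. On a Hirzebruch surface, and for $j\neq0,1728$, it equals
\[
\sum_D\ \prod_ew_e^2\cdot\sum_e(w_e^2-1),
\]
where $D$ runs over the connected marked floor diagrams of genus zero and $w_e$ are the edge weights.
\end{corollary}

\begin{proof}
Images of maps from $E$ with $l$ ends move in dimension at most $l-1$. So only birational maps with primitive ends pass through the points. At $y=1$, the function $[\mu]_y$ has value $\mu$, derivative $0$, and second derivative $\mu(\mu^2-1)/12$. This gives the first formula. The second follows because a marked floor diagram has weight $\prod[w_e]_y^2$~\cite{BG}.
\end{proof}

For plane quartics, $G_\Delta=y^3+13y^2+94y+404+\cdots$, and we obtain $1860=3\cdot620$, as in~\cite{Pan}. For bidegree $(2,0)$ on $\mathbb F_2$, we have $G_\Delta=y+8+y^{-1}$. There are $12$ elliptic curves, while only $10$ rational curves carry a node.

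\section{Curves of higher genus}

Fix a very general curve $C$ of genus $g\geq3$, with Jacobian $J$, and put $n=2g$. Call a tuple $v\in(\CC^2)^n$ with sum zero \emph{nonresonant} if $v_I\wedge v_{I'}\neq0$ whenever $I,I'$ are disjoint, nonempty and not complementary. For integral $v$, put
\[
\alpha_v:C^n\to J^2,\qquad x\mapsto\sum v_i\otimes x_i .
\]
Its degree is a polynomial in $v$, because the pullback on $H^1$ is linear in $v$. It contracts the small diagonal $\delta$ to zero.

\begin{lemma}\label{zeros}
If $v$ is integral and nonresonant, every zero of $\alpha_v$ outside $\delta$ is simple, has distinct coordinates, and defines a birational map.
\end{lemma}

\begin{proof}
A zero with $l\geq2$ distinct coordinates defines a map $f$ with $l$ nonzero contact orders, no two of which are positively proportional. Suppose that $f$ is not birational onto its image. The image is then rational, since $C$ is very general, and $f$ is totally ramified at all $l$ points. A cover of $\PP^1$ with two points of total ramification has at most $2g+2$ branch points. It therefore has at most $2g-1<3g-3$ moduli, a contradiction.

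At a general point of a family of birational maps, pairing a deformation with $d\log f$ embeds the tangent space in $H^0(\omega_C(x_1+\dots+x_l))$. This is a lemma of Arbarello and Cornalba; see~\cite[Section 2]{CH}. The target has dimension $l+g-1$. Our family dominates $\mathcal M_g$ and is invariant under translation, so it has dimension at least $3g-1$. Hence $l=2g$, and the embedding is an isomorphism.

The line bundle $\omega_C(\sum x_i)$ has no base points, so $f$ is an immersion with this normal bundle. Its $H^1$ vanishes, so the moduli space is smooth at $f$. Generic smoothness over $\mathcal M_g$ shows that the zero is simple.
\end{proof}

A curve with Newton polygon $\Delta$ meets its general translate in $\Vol(\Delta)$ points, where $\Vol$ is twice the area. So if the normals $v$ of $\Delta$ are nonresonant, then
\begin{equation}\label{NC}
N^C(\Delta)=\Vol(\Delta)\bigl(\deg\alpha_v-e(v)\bigr),
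\end{equation}
where $e(v)$ is the local degree of $\alpha_v$ along $\delta$.

Near $\delta$, the map $\alpha_v$ lifts to $\sum v_i\otimes\int_{x_n}^{x_i}$, which makes sense for complex $v$. Thus $e(v)$ is defined whenever $\delta$ is isolated in the zero locus. For $t=(t_1,\dots,t_{n-1},0)$ put $c_m=\sum v_it_i^m$. Let $\mathrm{Res}(v)$ be the resultant of the following $2g-1$ homogeneous equations in $2g-1$ variables:
\begin{equation}\label{system}
c_1=\dots=c_{g-1}=0,\qquad c_g\wedge c_{g+1}=0 .
\end{equation}

\begin{lemma}\label{jump}
The polynomial $\mathrm{Res}$ is not identically zero. There is a constant $e_g$ such that $e(v)=e_g$ if $\mathrm{Res}(v)\neq0$. If $v$ is integral and nonresonant and $\mathrm{Res}(v)=0$, then $e(v)>e_g$.
\end{lemma}

\begin{proof}
Let $v$ be nonresonant, and let a solution $t\neq0$ of \eqref{system} take $l$ distinct values. The corresponding $l$ sums of the $v_i$ are nonzero, and they lie in the kernel of a Vandermonde matrix with $g$ rows. Hence $l>g$. The sums then span $\CC^2$, so $l\geq g+2$. Counting $t$ up to affine transformations, such tuples of sums depend on at most $(l-2)+2(l-g)-1<2l-2$ parameters. So $\mathrm{Res}\not\equiv0$.

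All Weierstrass points of $C$ are normal. In a coordinate $\zeta$ centered at a varying point $z$, there is therefore a holomorphically varying basis of abelian integrals
\[
I_m=\zeta^m+O(\zeta^g)\quad(m<g),\qquad I_g=A(z)\zeta^g+B(z)\zeta^{g+1}+O(\zeta^{g+2}),
\]
with $(A,B)\neq0$. Take $z=x_n$ and $\zeta(x_i)=st_i$ with $\|t\|=1$. After rescaling, the equations $\alpha_v(x)=0$ become
\begin{equation}\label{near}
c_m=O(s)\quad(m<g),\qquad \frac{A\,c_g+Bs\,c_{g+1}}{\|(A,Bs)\|}=O(s).
\end{equation}
So if zeros of $\alpha_{v'}$ outside $\delta$ approach $\delta$ as $v'\to v$, then $\mathrm{Res}(v)=0$. It follows that $e$ is defined and locally constant on the connected set $\{\mathrm{Res}\neq0\}$. Call its value $e_g$.

Now let $v$ be integral and nonresonant with $\mathrm{Res}(v)=0$. Choose a solution $t$ of \eqref{system} and a nontrivial relation $A_0c_g+B_0c_{g+1}=0$. At a Weierstrass point, $A$ has an isolated zero and $B\neq0$. We can therefore let $z$ tend to such a point, and $s$ to zero, so that $[A:Bs]\to[A_0:B_0]$.

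For these configurations $x$, the equations $\sum v_i'=0$ and $\alpha_{v'}(x)=0$ are linear in $v'$. In the form \eqref{near} they converge to equations satisfied by $v$. The limiting equations are independent, because $t$ takes at least $g+2$ values. Hence there are $v'\to v$ for which $\alpha_{v'}$ has a zero outside $\delta$ that tends to $\delta$.

By Lemma~\ref{zeros}, we may fix a small neighborhood $U$ of $\delta$ whose closure contains no other zero of $\alpha_v$. For $v'$ near $v$, the zero locus of $\alpha_{v'}$ in $U$ is compact and has total degree $e(v)$. The integrals $\int_{x_n}^{x_i}$ are constant on its connected components. The difference map $C^2\to J$ is finite off the diagonal, so every component other than $\delta$ is a point, of positive degree. For the $v'$ constructed above this gives $e(v)>e(v')$. Perturbing $v'$ to a general tuple gives $e(v')\geq e_g$.
\end{proof}

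\begin{lemma}\label{exist}
There is a nonresonant tuple of primitive integral vectors with $\mathrm{Res}(v)=0$.
\end{lemma}

\begin{proof}
For distinct integers $t_1,\dots,t_n$, let $K_m\subset\ZZ^n$ be the lattice of vectors orthogonal to the values of all polynomials of degree less than $m$. The system \eqref{system} is invariant under translation of $t$. So if $a\in K_g$ and $b\in K_{g+2}$, the tuple $v_i=(a_i,b_i)$ has $\mathrm{Res}(v)=0$. We choose $t$ with the following properties.
\begin{enumerate}
\item For each prime $p$, the module $K_g\otimes\ZZ_p$ contains a vector of units.
\item On the $t_i$, every nonconstant polynomial of degree at most $g+1$ takes more than two values, and every one of degree at most $g-1$ takes more than three.
\end{enumerate}
The tuples violating (2) depend on at most $g+2<n$ parameters.

For $p\leq n$, take a monic polynomial $Q$ of degree $g$ with distinct integer roots. For large $h$, the polynomial $Q+p^h$ also splits over $\ZZ_p$, and its roots have the same first $g-1$ power sums. So (1) holds at $p$ for the tuple of all $2g$ roots, with a vector of signs. It then holds for all $p$-adically nearby tuples.

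Choose $t_1,t_2,\dots$ successively, subject to these congruences. Require also that each new $t_i$ differ from the earlier ones modulo every prime $p>n$ dividing a difference of earlier ones. Each step allows infinitely many choices, so (2) can be arranged. Modulo a prime $p>n$, at most one pair of the $t_i$ coincides. The Vandermonde matrix with $g$ rows then has full rank modulo $p$, even after deleting a column. Hence no coordinate vanishes identically on $K_g/pK_g$. Since $p>n$, property (1) follows.

By (2), we can choose $b\in K_{g+2}$ with $b_I\neq0$ for all proper nonempty $I$. Again by (2), each resonance is a proper linear condition on $a\in K_g$. By (1) and the Chinese remainder theorem, there is an $a\in K_g$ that avoids these conditions and has all entries prime to $\prod b_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Let $v^0=(a^0,b^0)$ be the tuple constructed in Lemma~\ref{exist}, and fix a modulus $M$. We may assume that $M$ is divisible by all primes up to $2^n$, and by the squares of the divisibilities of the nonzero $v^0_I$.

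The class of $v^0$ is Zariski dense among tuples with sum zero. To see this, choose $b\equiv b^0\pmod M$ in a narrow cone around $b^0$. Then choose $a\equiv a^0\pmod M$ in a narrow cone around $a^0$, such that no $a_I$ is divisible by a prime that divides $\prod b_I$ but not $M$. Here $I$ is proper and nonempty. The choice is possible because these primes exceed $2^n$. The signs and divisibilities of $(a,b)$ are those of $v^0$, and each of the two choices ranges over a Zariski dense set.

On this class the cyclic order of the $v_i$ is fixed, so $\Vol(\Delta)$ is a polynomial. By \eqref{NC} and Lemma~\ref{jump}, the function $N^C$ agrees with the polynomial $\Vol(\Delta)(\deg\alpha_v-e_g)$ wherever $\mathrm{Res}\neq0$. It is strictly smaller at $v^0$. Hence it is not polynomial on the class.\qed

\begin{thebibliography}{99}
\bibitem{BEST} A. Berget, C. Eur, H. Spink and D. Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).
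\bibitem{BMT} I. Biswas, R. Mukherjee and V. Thakre, \emph{Genus one enumerative invariants in del-Pezzo surfaces with a fixed complex structure}, arXiv:1509.08284.
\bibitem{BG} F. Block and L. G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016).
\bibitem{Bou} P. Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. 215 (2019).
\bibitem{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).
\bibitem{CDM} A. Cela, E. Dawson and H. Markwig, \emph{Tropically counting planar elliptic curves with fixed skeleton}, arXiv:2612.22717.
\bibitem{CK1} A. Cela and S. Koyama, \emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.
\bibitem{CK2} A. Cela and S. Koyama, \emph{Tropical and algebraic elliptic plane curves with fixed $j$-invariant}, arXiv:2608.13081.
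\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{GM} A. Gathmann and H. Markwig, \emph{Kontsevich's formula and the WDVV equations in tropical geometry}, Adv. Math. 217 (2008).
\bibitem{Gro} A. Gross, \emph{Intersection theory on tropicalizations of toroidal embeddings}, Proc. Lond. Math. Soc. 116 (2018).
\bibitem{Hol} D. Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, J. Inst. Math. Jussieu 20 (2021).
\bibitem{Ion} E. Ionel, \emph{Genus 1 enumerative invariants in $\PP^n$ with fixed $j$ invariant}, Duke Math. J. 94 (1998).
\bibitem{Kap} M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$}, J. Algebraic Geom. 2 (1993).
\bibitem{KM} M. Kerber and H. Markwig, \emph{Counting tropical elliptic plane curves with fixed $j$-invariant}, Comment. Math. Helv. 84 (2009).
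\bibitem{Koy} S. Koyama, \emph{Elliptic curve counting in toric threefolds: virtual, enumerative, and tropical}, arXiv:2608.05486.
\bibitem{LR} Y. Len and D. Ranganathan, \emph{Enumerative geometry of elliptic curves on toric surfaces}, Israel J. Math. 226 (2018); arXiv:1510.08556.
\bibitem{Pan} R. Pandharipande, \emph{Counting elliptic plane curves with fixed $j$-invariant}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem{RSW} D. Ranganathan, K. Santos-Parker and J. Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, II}, Algebra Number Theory 13 (2019).
\bibitem{RUK} D. Ranganathan and A. Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, J. Reine Angew. Math. 809 (2024).
\bibitem{Spl} P. Spelier, \emph{Splitting formulas for the logarithmic double ramification cycle}, preprint.
\bibitem{Spe} D. Speyer, \emph{Parameterizing tropical curves I: curves of genus zero and one}, Algebra Number Theory 8 (2014).
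\bibitem{Tev} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007).
\bibitem{Z1} A. Zinger, \emph{Standard versus reduced genus-one Gromov--Witten invariants}, Geom. Topol. 12 (2008).
\bibitem{Z2} A. Zinger, \emph{Enumeration of genus-three plane curves with a fixed complex structure}, J. Algebraic Geom. 14 (2005).
\end{thebibliography}

\end{document}
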